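\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of the threshold theorem for coloring random graphs online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of $\Gnp$ arrive one at a time, and each must be given one of $r$ colors on arrival so that no copy of a fixed graph $F$ becomes monochromatic. M\"utze, Rast and Sp\"ohel showed that the threshold for this task is $n^{-1/m_1^*(F,r)}$, where $m_1^*(F,r)$ is the value of a deterministic two-player game. They also showed that this value is a computable rational number, and that a polynomial-time algorithm succeeds everywhere below the threshold. We give a short, self-contained proof of these results. It rests on a first-fit coloring rule, which is analyzed by sorting the vertices of a monochromatic copy of $F$, and on a perturbation of the density, which keeps all witness graphs small.
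\end{abstract}

\maketitle

\section{Introduction}

When can the vertices of the binomial random graph $\Gnp$ be colored with $r$ colors so that no color class contains a copy of a given graph $F$? If the whole graph is known in advance, the answer is due to {\L}uczak, Ruci\'nski and Voigt~\cite{LRV}. Except when $r=2$ and $F$ is a matching, the threshold is $n^{-1/m_1(F)}$, where $m_1(F)$ is the maximum of $e(H)/(v(H)-1)$ over the subgraphs $H\subseteq F$ with at least two vertices. This paper deals with the online version of the question.

\subsection{The online setting}
The vertices $1,\dots,n$ of $\Gnp$ are shown in this order, each together with its edges to earlier vertices. An online algorithm must fix the color of each vertex before it sees the next one. It \emph{succeeds} if it creates no monochromatic copy of $F$. We call $p_0$ a \emph{threshold} if for $p=o(p_0)$ some online algorithm succeeds a.a.s.\ (with probability $1-o(1)$), while for $p=\omega(p_0)$ every online algorithm fails a.a.s.

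Marciniszyn and Sp\"ohel~\cite{MS} introduced this problem. They found the threshold for a class of graphs that includes cliques and cycles, where a greedy strategy is best possible. The general case was settled by M\"utze, Rast and Sp\"ohel~\cite{MRS}.

\subsection{A general characterization of the threshold}
The answer is given by a game between \emph{Builder} and \emph{Painter}, played on a graph called the \emph{board}, which is initially empty. In each step Builder adds a vertex and joins it to earlier vertices of his choice, and Painter gives it a color from $[r]=\{1,\dots,r\}$. Builder wins if he forces a monochromatic copy of $F$ in finitely many steps. Under the \emph{density restriction $d$}, he must keep the density $e(H)/v(H)$ of every nonempty subgraph $H$ of the board at most $d$. The \emph{online vertex-Ramsey density} is
\begin{equation}\label{eq:mstar}
 m_1^*(F,r):=\inf\{d : \text{Builder can win under the density restriction } d\}.
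\end{equation}
A Painter strategy is \emph{optimal} if it wins for every $d$ for which she can win. We prove the two main results of~\cite{MRS}, which are Theorems~3 and~4 there. In both, $F$ is a fixed graph with at least one edge and $r\ge2$ is a fixed integer.

\begin{theorem}[\cite{MRS}]\label{thm:1}
The number $m_1^*(F,r)$ is rational and can be computed from $F$ and $r$. The infimum in~\eqref{eq:mstar} is a minimum.
\end{theorem}

\begin{theorem}[\cite{MRS}]\label{thm:2}
The online problem has the threshold $p_0=n^{-1/m_1^*(F,r)}$. Moreover, Painter has an optimal strategy that runs in polynomial time and, applied to $\Gnp$, succeeds a.a.s.\ whenever $p=o(p_0)$.
\end{theorem}

\subsection{Remarks on the proof}
The only earlier proof we know is the one in~\cite{MRS}, and we use its framework. The restriction $v(H)-\theta e(H)\ge\beta$, the vertex weights, the greedy exploration of ordered subgraphs of $F$, Builder's pigeonholing and the use of witness graphs all come from there. So does the observation that Theorem~\ref{thm:1} follows from a bound on the length of the game. However, no result of~\cite{MRS} or of any other paper is assumed.

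Most of the work in~\cite{MRS} goes into two tasks, and these we do differently.

The first is to compute weights for ordered subgraphs of $F$ that serve both players. In~\cite{MRS} this takes three nested loops, together with lemmas on monotonicity under subgraphs, on reordering vertices and on the independence of weights from their context (Sections~3.3--3.7 there). Our algorithm is a single loop, and our Painter puts weights on the vertices of the board. The two are compared in one sorting argument, Lemma~\ref{lem:sort}, which takes over the role of the reordering lemma.

The second is to bound the size of the witness graphs. In~\cite{MRS} this requires a special tie-breaking rule and a detailed study of a walk in $\mathbb{R}^r$ (Section~5 there). We obtain the bound from a small change of parameters, Lemma~\ref{lem:perturb}.

Our Painter strategy is not the priority list described in~\cite{MRS}. It stores one of boundedly many labels at each vertex.

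\subsection{Further related work}
Belfrage, M\"utze and Sp\"ohel~\cite{BMS} discovered, for edge colorings, that Builder strategies give upper bounds on online thresholds. Section~\ref{sec:upper} is a condensed form of the second moment argument used for this purpose in~\cite{BMS,MRS}. For paths $F$, M\"utze and Sp\"ohel~\cite{path} describe Painter's strategies by monotone lattice walks, and our levels are a close relative of these walks. The online edge-coloring problem goes back to Friedgut et al.~\cite{FKRRT}; see Noever~\cite{N} for more than two colors.

\subsection{Organization of this paper}
Section~\ref{sec:ideas} outlines the argument. In Section~\ref{sec:computing} we state one proposition for each player, deduce Theorem~\ref{thm:1}, and describe the algorithm to which the propositions refer. They are proved in Sections~\ref{sec:builder} and~\ref{sec:painter}. Theorem~\ref{thm:2} is proved in Section~\ref{sec:random}.

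\section{Proof ideas}\label{sec:ideas}

Builder grows monochromatic parts of $F$ one vertex at a time. In each round he chooses, in every color, the cheapest extension that he does not yet have, and he offers all $r$ extensions at a single new vertex. Whatever Painter answers, he gains one of them. Hence after a bounded number of rounds he either has $F$ or cannot afford the next offer. In the second case we say that he \emph{stalls}.

The record of a stalled attempt gives Painter a strategy. She labels each new vertex with the first round whose color can accommodate it. If a monochromatic $F$ appeared, then listing its vertices by label, rather than by time of arrival, would show that Builder had obtained $F$ before he stalled. If some vertex fits no round, then the reasons for its rejection combine into a dense subgraph, a \emph{witness}.

For $\Gnp$ the witnesses must have bounded size. The bound on the number of rounds does not depend on the density, so Builder still stalls if we make edges slightly cheaper and require a small positive reserve. After this change, a large witness without small dense subgraphs would have more slack than any witness can have.

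\section{Computing the online vertex-Ramsey density}\label{sec:computing}

\subsection{Proof of Theorem~\ref{thm:1}}
Throughout the paper let
\[
 f:=v(F),\qquad N:=r\sum_{k=1}^{f}\frac{f!}{(f-k)!},\qquad a:=(2r)^N .
\]
For a vertex set $U$ in a graph, $e(U)$ denotes the number of edges inside $U$. Given $\theta>0$, we put
\[
 \mu(U):=|U|-\theta\, e(U).
\]
Section~\ref{sec:algorithm} describes an algorithm with rational parameters $\theta>0$ and $\beta\ge0$. It reads a sequence of colors, and each of its runs either \emph{succeeds} or \emph{stalls}.

\begin{proposition}[Builder strategy]\label{prop:B}
If no run stalls, then Builder can force a monochromatic copy of $F$ in at most $a$ steps, while keeping $\mu(U)\ge\beta$ for every nonempty vertex set $U$ of the board.
\end{proposition}

\begin{proposition}[Painter strategy]\label{prop:P}
Let $\eta>0$. If some run stalls, then Painter has a polynomial-time strategy that creates no monochromatic copy of $F$ as long as the board satisfies
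\begin{equation}\label{eq:sparse}
 \mu(U)\ge\max\{\beta,\ \eta|U|\}\qquad\text{whenever } 1\le |U|\le rf/\eta+1 .
\end{equation}
\end{proposition}

Let $m$ be the least density restriction under which Builder can win \emph{in at most $a$ steps}. This minimum exists. Indeed, there are only finitely many strategies with at most $a$ steps, and presenting a complete graph on $rf\le a$ vertices is a winning one. Exhaustive search computes $m$. As $m$ is the density of a graph on at most $a$ vertices and $F$ has an edge, we have $m=e_0/v_0$ for positive integers $v_0$ and $e_0\le a^2$. We choose
\begin{equation}\label{eq:parameters}
 \beta:=a^{-2},\qquad \eta:=a^{-4},\qquad \theta:=(1-\eta)/m .
\end{equation}

\begin{lemma}[Perturbation]\label{lem:perturb}
With the parameters~\eqref{eq:parameters}, the following holds for every nonempty vertex set $U$ in any graph.
\begin{enumerate}[(i)]
\item If $|U|\le a$ and $\mu(U)\ge\beta$, then $e(U)<m|U|$.
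\item If $e(U)<m|U|$, then $\mu(U)\ge\max\{\beta,\eta|U|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g:=|U|-e(U)/m$, so that $\mu(U)=\eta|U|+(1-\eta)g$. In~(i) we have $\eta|U|\le a^{-3}<\beta$, which forces $g>0$. In~(ii) we have $g>0$, so $\mu(U)\ge\eta|U|$. Moreover, $g$ is an integer multiple of $1/e_0$ and $\theta<1/m$, so $\mu(U)\ge g\ge1/e_0\ge\beta$.
\end{proof}

Theorem~\ref{thm:1} is immediate from the next statement and the properties of $m$ noted above.

\begin{theorem}[Local version]\label{thm:local}
Let $L:=rfa^4+1$. Painter has a polynomial-time strategy that creates no monochromatic copy of $F$ as long as all nonempty subgraphs of the board with at most $L$ vertices have density less than $m$. This strategy is optimal, and $m_1^*(F,r)=m$.
\end{theorem}

\begin{proof}
Use the parameters~\eqref{eq:parameters}, and suppose that no run stalls. By Proposition~\ref{prop:B} and Lemma~\ref{lem:perturb}(i), Builder wins in at most $a$ steps while creating only subgraphs of density less than $m$. Only finitely many densities are possible on at most $a$ vertices, so this contradicts the minimality of $m$.

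Hence some run stalls, and Proposition~\ref{prop:P} with Lemma~\ref{lem:perturb}(ii) gives the strategy. It wins under every density restriction $d<m$, whereas Builder wins for every $d\ge m$.
\end{proof}

\subsection{Definitions and notation}
We write $U+v$ for $U\cup\{v\}$, and $e(v,U)$ for the number of neighbors of $v$ in $U$. If the vertices of $U$ carry real weights $w(u)$, we put
\[
 \lambda(U):=\mu(U)+\sum_{u\in U}w(u).
\]
For a weighted vertex $v\notin U$ we then have
\begin{equation}\label{eq:lambda}
 \lambda(U+v)=1+w(v)+\lambda(U)-\theta\, e(v,U).
\end{equation}
For a set $A$ of weighted vertices and a vertex $v\notin A$, which need not have a weight, let
\begin{equation}\label{eq:delta}
 \delta(v,A):=\min_{U\subseteq A,\ |U|<f}\bigl(\lambda(U)-\theta\, e(v,U)\bigr).
\end{equation}
Taking $U=\emptyset$ shows that $\delta(v,A)\le0$.

A \emph{pattern} is a pair $(s,x)$, where $s\in[r]$ is a color and $x$ is a sequence of distinct vertices of $F$. We also write $x$ for the set of these vertices. The pattern is \emph{full} if $x$ contains every vertex of $F$. There are $r$ empty patterns and $N$ nonempty ones.

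\subsection{The algorithm}\label{sec:algorithm}
The algorithm maintains a family of \emph{built} patterns. Each built pattern $(s,x)$ has its own weights on the vertices of $x$, and these never change. A pattern $(s,xv)$ is a \emph{candidate} if it is not built but $(s,x)$ is. Its \emph{value} is $\delta(v,x)$, evaluated in $F$ with the weights of $(s,x)$.

Initially the empty patterns are built, and $\ell_s(0):=0$ for all $s\in[r]$. Round $t=1,2,\dots$ consists of three steps.
\begin{enumerate}[1.]
\item For each color $s$, select a candidate $(s,x_sv_s)$ of maximum value, breaking ties by any fixed rule. The \emph{level} $\ell_s(t)$ is the minimum of this value and $\ell_s(t-1)$.
\item Put $\beta_t:=1+\sum_{s}\ell_s(t)$. If $\beta_t<\beta$, stop: the run \emph{stalls}.
\item Read a color $\sigma=\sigma_t$ and declare $(\sigma,x_\sigma v_\sigma)$ built. The vertices of $x_\sigma$ inherit their weights from $(\sigma,x_\sigma)$, and $v_\sigma$ gets the weight
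\[
 w_t:=\sum_{s\ne\sigma}\ell_s(t).
\]
If this pattern is full, stop: the run \emph{succeeds}.
\end{enumerate}
Step~1 is always possible, because a longest built pattern of color $s$ is not full, and its extensions by one vertex are candidates. Every round that does not stall builds a new pattern, so a run has at most $N$ rounds.

\subsection{Basic properties of the algorithm}

\begin{lemma}[Levels]\label{lem:levels}
Every run has the following properties.
\begin{enumerate}[(i)]
\item We have $\ell_s(1)=0$ and $w_t\le0$. The numbers $\ell_s(t)$ and $\beta_t$ are non-increasing in $t$. If $t'\le t$ and $\sigma_{t'}=\sigma_t$, then $w_{t'}\ge w_t$.
\item If $\ell_s(t+1)<\ell_s(t)$, then $s=\sigma_t$, and in round $t+1$ every candidate of color $s$ has value at most $\ell_s(t+1)$.
\item We have $\beta_{t+1}=1+w_t+\ell_{\sigma_t}(t+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The candidates of round~1 are single vertices and have value $0$. The rest of~(i) holds because the levels are running minima. For $s\ne\sigma_t$, rounds $t$ and $t+1$ have the same candidates of color $s$, with the same values, so $\ell_s(t+1)=\ell_s(t)$. This gives~(iii) and the first claim in~(ii). Finally, a level that has just dropped equals the maximum value found in Step~1.
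\end{proof}

\section{Builder in the deterministic game}\label{sec:builder}

A \emph{model} of a built pattern $(s,x)$ is a vertex set $M$ that is a union of components of the board, together with an induced copy $X\subseteq M$ of $F[x]$ in color $s$, such that
\begin{equation}\label{eq:model}
 \mu(K)\ge\lambda(K\cap X)\qquad\text{for all }K\subseteq M .
\end{equation}
Here $X$ carries the weights of the pattern. The empty set is a model of each empty pattern, and may be used any number of times.

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Builder runs the algorithm, taking the colors $\sigma_t$ from Painter's answers. He keeps $\mu(K)\ge\beta$ for all nonempty vertex sets $K$ of the board. He also ensures that at the start of round $t$ every built pattern has $(2r)^{N-t+1}$ models, with all models of all patterns pairwise disjoint. Both conditions hold initially.

In round $t$ let $h:=(2r)^{N-t}$, and let $(s,x_sv_s)$, $s\in[r]$, be the selected candidates. Builder makes the following move $rh$ times. For each color $s$ he takes an unused model $(M_s,X_s)$ of $(s,x_s)$. He then presents a vertex $v$ joined, for each $s$, to exactly those vertices of $X_s$ that correspond to neighbors of $v_s$ in $F$. Put $M:=\{v\}\cup M_1\cup\dots\cup M_r$. This is a union of components of the new board.

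Let $K\subseteq M$ contain $v$. There are no edges between different sets $M_s$, so~\eqref{eq:model} gives
\begin{equation}\label{eq:builder}
 \mu(K)\ge1+\sum_{s}\bigl(\lambda(K\cap X_s)-\theta\, e(v,K\cap X_s)\bigr).
\end{equation}
The summand for $s$ is at least the value of $(s,x_sv_s)$, and hence at least $\ell_s(t)$. As the run does not stall, $\mu(K)\ge\beta_t\ge\beta$. Since $\mu$ is additive over components and $\beta\ge0$, the condition $\mu\ge\beta$ is preserved on the whole board.

Painter answers at least $h$ of the $rh$ moves with the same color $\sigma$, and Builder sets $\sigma_t:=\sigma$. We claim that for each of these moves, $(M,X_\sigma+v)$ is a model of the newly built pattern, in which $v$ has weight $w_t$. Let $K\subseteq M$. If $v\in K$, we bound the summands with $s\ne\sigma$ in~\eqref{eq:builder} by $\ell_s(t)$ and use~\eqref{eq:lambda} to get
\[
 \mu(K)\ge1+w_t+\lambda(K\cap X_\sigma)-\theta\, e(v,K\cap X_\sigma)=\lambda\bigl(K\cap(X_\sigma+v)\bigr).
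\]
If $v\notin K$, then $\mu(K)=\sum_s\mu(K\cap M_s)\ge\mu(K\cap M_\sigma)\ge\lambda(K\cap X_\sigma)$. This proves the claim.

So the new pattern has $h$ models, and each older pattern retains at least $2rh-rh\ge h$ unused ones, as required for round $t+1$. The run succeeds in some round $t\le N$, and a model of a full pattern contains a monochromatic copy of $F$. The number of steps is at most $\sum_{t=1}^N r(2r)^{N-t}\le a$.
\end{proof}

\section{Painter in the deterministic game}\label{sec:painter}

\subsection{Painter's strategy and proof of Proposition~\ref{prop:P}}
Fix a run that stalls, say in round $T$. Thus $\beta_T<\beta$, and no full pattern is built. Painter gives each vertex a \emph{label} $t<T$. A vertex with label $t$ receives the color $\sigma_t$ and the weight $w_t$.

When a vertex $v$ arrives, let $A_s$ be the set of earlier vertices of color $s$, and put $\delta_s(v):=\delta(v,A_s)$, evaluated on the board. Painter finds the largest $t\le T$ such that
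\begin{equation}\label{eq:label}
 \delta_s(v)\le\ell_s(t)\qquad\text{for all }s\in[r].
\end{equation}
There is such a $t$, since $\ell_s(1)=0$. If $t=T$, she \emph{gives up} and colors arbitrarily from then on. Otherwise she gives $v$ the label $t$. In this case $\delta_s(v)>\ell_s(t+1)$ for some $s$, and Lemma~\ref{lem:levels}(ii) shows that $s=\sigma_t$. Hence
\begin{equation}\label{eq:drop}
 \ell_{\sigma_t}(t+1)<\delta_{\sigma_t}(v)\le\ell_{\sigma_t}(t).
\end{equation}
On a board with $n$ vertices, each step inspects $O(n^{f-1})$ sets of bounded size, so the strategy runs in polynomial time. Proposition~\ref{prop:P} therefore follows from the next two lemmas.

\begin{lemma}[Sorting by labels]\label{lem:sort}
The labeled vertices contain no monochromatic copy of $F$.
\end{lemma}

\begin{lemma}[Witness invariant]\label{lem:witness}
As long as the board satisfies~\eqref{eq:sparse}, Painter does not give up.
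\end{lemma}

\subsection{Analysis of the strategy}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Let $t<T$. We first show that every monochromatic set $U$ with $1\le|U|\le f$ whose labels are all at most $t$ satisfies
\begin{equation}\label{eq:light}
 \lambda(U)>\beta_{t+1}.
\end{equation}
Let $v$ be the vertex of $U$ that arrived last, and let $t'\le t$ be its label and $\sigma$ its color. By~\eqref{eq:lambda}, \eqref{eq:delta}, \eqref{eq:drop} and Lemma~\ref{lem:levels},
\[
 \lambda(U)\ge1+w_{t'}+\delta_\sigma(v)>1+w_{t'}+\ell_\sigma(t'+1)=\beta_{t'+1}\ge\beta_{t+1}.
\]

Now suppose that the labeled vertices contain a copy of $F$ in color $\sigma$, and identify this copy with $F$. List its vertices as $u_1,\dots,u_f$ so that their labels satisfy $t_1\le\dots\le t_f$. We prove by induction on $i$ that the pattern $(\sigma,u_1\dots u_i)$ is built by the end of round $t_i$. For $i=f$ this is a contradiction, as no full pattern is built.

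Assume the claim for all indices below $i$, and suppose that it fails for $i$. Put $t:=t_i$. Then $(\sigma,u_1\dots u_i)$ is a candidate in round $t+1$. For $j<i$, the weight of $u_j$ in the pattern $(\sigma,u_1\dots u_{i-1})$ was assigned in a round $t'\le t_j$ with $\sigma_{t'}=\sigma=\sigma_{t_j}$. By Lemma~\ref{lem:levels}(i) it is at least $w_{t_j}$, the weight of $u_j$ on the board. Also, every edge of $F$ is an edge of the board. So the value of the candidate is at least $\delta(u_i,\{u_1,\dots,u_{i-1}\})$, evaluated on the board. By~\eqref{eq:lambda}, \eqref{eq:light} and Lemma~\ref{lem:levels}(iii), this equals
\[
 \min_{U\subseteq\{u_1,\dots,u_{i-1}\}}\lambda(U+u_i)-1-w_t\ >\ \beta_{t+1}-1-w_t\ =\ \ell_\sigma(t+1).
\]
On the other hand, \eqref{eq:drop} for $u_i$ shows that $\ell_\sigma(t+1)<\ell_\sigma(t)$. By Lemma~\ref{lem:levels}(ii), no candidate of color $\sigma$ in round $t+1$ has value above $\ell_\sigma(t+1)$. This contradiction completes the induction.
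\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
A \emph{witness} for a set $U$ of labeled vertices is a vertex set $W\supseteq U$ of the current board with
\[
 \mu(W)\le\lambda(U)\qquad\text{and}\qquad|W|\le f/\eta .
\]
The empty set is its own witness, and a witness remains one as the board grows. We show by induction on the number of steps that Painter does not give up, and that every monochromatic set of at most $f$ vertices has a witness.

Let $v$ be a new vertex. Consider any sets $U_s\subseteq A_s$ with $|U_s|<f$, for $s\in[r]$, and let $W_s$ be a witness for $U_s$ on the board before $v$ arrived. Put $W:=\{v\}\cup W_1\cup\dots\cup W_r$, so that $|W|\le rf/\eta+1$. Any two vertex sets satisfy
\[
 \mu(P\cup Q)\le\mu(P)+\mu(Q)-\mu(P\cap Q),
\]
and by~\eqref{eq:sparse} all subsets of $W$ have $\mu\ge0$. Hence $\mu(W_1\cup\dots\cup W_r)\le\sum_s\mu(W_s)$. The sets $U_s$ are disjoint, since their colors differ, so $v$ has at least $\sum_se(v,U_s)$ neighbors in $W$. Therefore
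\begin{equation}\label{eq:glue}
 \mu(W)\le1+\sum_s\bigl(\lambda(U_s)-\theta\, e(v,U_s)\bigr).
\end{equation}

First let every $U_s$ attain the minimum that defines $\delta_s(v)$. Then~\eqref{eq:sparse} and~\eqref{eq:glue} give
\[
 \beta_T<\beta\le\mu(W)\le1+\sum_s\delta_s(v).
\]
So~\eqref{eq:label} fails for $t=T$, and Painter does not give up. Let $t$ be the label of $v$ and $\sigma$ its color.

Now let $U\ni v$ be monochromatic with $|U|\le f$. Take $U_\sigma:=U\setminus\{v\}$, and keep the minimizing sets $U_s$ for $s\ne\sigma$. The resulting set $W$ contains $U$. By~\eqref{eq:glue}, \eqref{eq:label} and~\eqref{eq:lambda},
\[
 \mu(W)\le1+w_t+\lambda(U_\sigma)-\theta\, e(v,U_\sigma)=\lambda(U).
\]
All weights are non-positive, so $\lambda(U)\le f$. Now~\eqref{eq:sparse} yields $\eta|W|\le\mu(W)\le f$. Thus $W$ is a witness for $U$.
\end{proof}

\begin{remark}
The algorithm also decides the game for a given rational $d>0$, without a search through all strategies. Take $\theta=1/d$ and $\beta=0$. If no run stalls, then Builder wins by Proposition~\ref{prop:B}. If some run stalls, then Painter wins: the density restriction gives $\mu\ge0$ for sets of every size, so the proof of Lemma~\ref{lem:witness} applies with the size bounds deleted.
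\end{remark}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:random}

By Theorem~\ref{thm:local} we have $m_1^*(F,r)=m$.

\subsection{Lower bound}
Let $p=o(n^{-1/m})$. For a fixed nonempty graph $H$ with $e(H)\ge m\,v(H)$, the expected number of copies of $H$ in $\Gnp$ is at most $(np^m)^{v(H)}=o(1)$. There are only finitely many such graphs with at most $L$ vertices, so a.a.s.\ none of them appears. In that event the optimal polynomial-time strategy of Theorem~\ref{thm:local} succeeds.\qed

\subsection{Upper bound}\label{sec:upper}
Let $p=\omega(n^{-1/m})$, and fix an online algorithm. Our estimates do not depend on the algorithm, so by conditioning on its random choices we may assume that it is deterministic. We let it color all $n$ vertices, even after it has failed.

Take a strategy with which Builder wins in at most $a$ steps under the density restriction $m$, and pad it with isolated vertices so that it lasts exactly $a$ steps. For $c\in[r]^a$, let $B_c$ be the graph on $[a]$ that he presents if Painter answers $c_1,\dots,c_a$. Then $B_c$, colored by $c$, contains a monochromatic copy of $F$, and every set $I\subseteq[a]$ spans at most $m|I|$ edges of $B_c$. Moreover, the set $\Gamma_k(c)$ of neighbors of $k$ in $[k-1]$ depends only on $c_1,\dots,c_{k-1}$.

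Let $V_1,\dots,V_a$ be consecutive intervals of $q:=\lfloor n/a\rfloor$ vertices of $\Gnp$. For $x\in V_1\times\dots\times V_a$, let $c(x)$ be the sequence of colors that the algorithm gives to $x_1,\dots,x_a$. Define
\[
 Y_{x,k}:=\prod_{j\in\Gamma_k(c(x))}\frac{\mathbf 1[x_jx_k\text{ is an edge}]}{p},\qquad
 Y_x:=\prod_{k=1}^aY_{x,k},\qquad Z:=q^{-a}\sum_xY_x .
\]
If $Y_x>0$, then $x$ carries a copy of $B_{c(x)}$ colored by $c(x)$, and the algorithm has failed. So it suffices to show that a.a.s.\ $Z>0$.

The set $\Gamma_k(c(x))$ is known before $x_k$ arrives. Hence $Y_{x,k}$ has conditional expectation $1$ given everything before that arrival, and it is determined once $x_k$ has arrived. Removing factors in reverse order of arrival, we get $\EE[Y_x]=1$. In the same way, $\EE[Y_xY_y]=1$ whenever $x$ and $y$ have no vertex in common.

Now let $x$ and $y$ agree exactly in the coordinates of a nonempty set $I\subseteq[a]$. We have
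\[
 Y_x\le\sum_{c\in[r]^a}p^{-e(B_c)}\,\mathbf 1[x_ix_j\text{ is an edge for all }ij\in E(B_c)],
\]
and likewise for $Y_y$. The copy of $B_c$ on $x$ and the copy of $B_{c'}$ on $y$ share at most $m|I|$ edges, so $\EE[Y_xY_y]\le r^{2a}p^{-m|I|}$. At most a fraction $q^{-|I|}$ of all pairs $(x,y)$ agree on $I$. Since $\EE[Z]=1$ and $qp^m\to\infty$, Chebyshev's inequality gives
\[
 \Pr[Z=0]\le\operatorname{Var}[Z]\le r^{2a}\sum_{\emptyset\ne I\subseteq[a]}(qp^m)^{-|I|}=o(1).
\]
This completes the proof of Theorem~\ref{thm:2}.\qed

\end{document}
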